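# Exact temporal and spatial first-return laws of KPZ fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-return distributions of one-dimensional KPZ fronts are derived rigorously at the KPZ fixed point, for an arbitrary initial profile and any finite window of observation. In a single sample, the number of short temporal excursions from the mean height that last longer than $\tau$ is asymptotically $(M/3)\Lambda\tau^{-2/3}$. The corresponding spatial number is $\pi^{-1/2}\Lambda\ell^{-1/2}$. Here $M$ is universal and $\Lambda$ is the same random local time in both laws. Upward and downward excursions have equal amplitudes, and transient fronts obey the same laws as stationary ones. The exponents measured in slow combustion are therefore exact, whereas the value 0.8 reported for growing fronts is not the limiting exponent.

---

Two-point correlations describe only part of the behavior of a system far from equilibrium. Many natural questions concern its whole history, and these are hard even when the correlations are known exactly.

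One such question is that of *persistence*: how long does a fluctuation keep its sign [1]? In practice one records the intervals between sign changes and forms their histogram, the first-return distribution $f_\pm$. Merikoski *et al.* [2] did this for slow-combustion fronts in paper. In the stationary state they found $f^{\rm temp}_\pm\sim\tau^{-5/3}$ and, less clearly, $f^{\rm spat}_\pm\sim\ell^{-3/2}$. They saw no difference between the two signs. Their transient spatial data resembled the stationary data, and their transient temporal data were inconclusive.

In this Letter we prove these laws, with their amplitudes, in both the stationary and the transient regime. We work at the scaling limit of the Kardar-Parisi-Zhang (KPZ) equation [3],

$$\partial_t h=\nu\nabla^2h+\tfrac{\lambda}{2}(\nabla h)^2+\eta, \tag{1}$$

whose growth and roughness exponents are $\beta=1/3$ and $\chi=1/2$.

For linear growth equations, Krug *et al.* [4] obtained the stationary persistence exponent $1-\beta$. Molchan [5] proved this value for fractional Brownian motion, and Ref. [6] extended the link between persistence and the expected maximum to other processes with stationary increments. The closest rigorous result is due to Mönch [7]. For self-similar processes with stationary increments and a regular local time, he showed that the *mean* intensity of excursions from the starting level is a power law with an unspecified constant. We borrow from that setting the device of averaging over the level. These results do not cover a transient front, or the histogram of a single sample.

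For $\lambda\neq0$, the stationary exponent $2/3$ is supported by simulations [8] and experiments [2,9]. Over times much longer than its age, a flat front shows larger exponents that depend on the sign [8,10]. For short return times of growing fronts, Takeuchi and Akimoto [11] reported the exponent $0.8$ in both flat and circular geometry. They noted the difference from $2/3$ and suggested that it might come from the different definition of the observable.

Spatial persistence was analyzed by Majumdar and Bray [12]. KPZ profiles are now known to be locally absolutely continuous with respect to Brownian motion [13], and even equivalent to it [14]. The spatial law at one instant is thus close to Lévy's classical count of Brownian excursions. The main new results here are the temporal law and its relation to the spatial one.

The scaling limit of Eq. (1) is the KPZ fixed point [15,16],

$$h(x,t)=\sup_y\,[\,h_0(y)+\mathcal L(y,0;x,t)\,], \tag{2}$$

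where $\mathcal L$ is the directed landscape. The initial profile $h_0\not\equiv-\infty$ is upper semicontinuous, independent of $\mathcal L$, and bounded above by a multiple of $1+|y|$. This includes flat and circular (narrow wedge) fronts. It also includes the stationary front $h_0=B$, a two-sided Brownian motion of variance 2 per unit length.

We observe the front in a window $J\times I$ of compact intervals, with $I=[t_1,t_2]$ and $t_1>0$, and study

$$\delta h(x,t)=h(x,t)-r(x,t). \tag{3}$$

The reference level $r$ is either the spatial average $\bar h(t)=|J|^{-1}\int_Jh(x,t)\,dx$, as in Ref. [2], or a smooth deterministic function, such as the ensemble average used in Ref. [11].

Let $N^{\rm temp}_\pm(x;\tau)$ be the number of positive or negative excursions of $\delta h(x,\cdot)$ that lie in $I$ and last longer than $\tau$. For data sampled with step $\Delta$, let $S^{\rm temp}_\pm(x;n)$ be the number of $k$ with $k\Delta\in I$ such that $\pm\delta h(x,j\Delta)>0$ for $j=k,\dots,k+n-1$ but not for $j=k+n$. Up to boundary terms, this counts the runs of at least $n$ samples. The spatial counts $N^{\rm spat}_\pm(t;\ell)$ and $S^{\rm spat}_\pm(t;n)$ are defined in the same way on $J$. Omitting the first argument means that the count is *pooled*, that is, integrated over $x\in J$ or over $t\in I$.

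Let $X(t)=h(0,t)-h(0,0)$ for the stationary front, and define the universal constants

$$M=\mathbb E\max_{0\le t\le1}X(t),\qquad m_n=\mathbb E\max_{k=0,\dots,n}X(k). \tag{4}$$

**Theorem.** *For every such $h_0$ and $r$, the local times*

$$\Lambda^{\rm temp}(x)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_I\mathbf 1_{|\delta h|\le\varepsilon}\,dt,\qquad \Lambda^{\rm spat}(t)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_J\mathbf 1_{|\delta h|\le\varepsilon}\,dx$$

*exist for each $x\in J$ and $t\in I$. These and the following limits, taken as $\tau,\ell,\Delta\to0$, hold in probability.*

*(a) For each $x\in J$, $n\ge1$ and either sign,*

$$\tau^{2/3}N^{\rm temp}_\pm(x;\tau)\to\frac M3\Lambda^{\rm temp}(x),\qquad \Delta^{2/3}S^{\rm temp}_\pm(x;n)\to(m_n-m_{n-1})\Lambda^{\rm temp}(x). \tag{5}$$

*(b) For each $t\in I$, $n\ge1$ and either sign,*

$$\ell^{1/2}N^{\rm spat}_\pm(t;\ell)\to\frac{\Lambda^{\rm spat}(t)}{\sqrt\pi},\qquad \Delta^{1/2}S^{\rm spat}_\pm(t;n)\to\frac{\Lambda^{\rm spat}(t)}{\sqrt{\pi n}}. \tag{6}$$

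*(c) The pooled counts satisfy (5) and (6) with a common factor $\Lambda=\int_J\Lambda^{\rm temp}dx=\int_I\Lambda^{\rm spat}dt$. Almost surely $\Lambda>0$ on the event that $\delta h(\cdot,t)$ takes both signs in $J$ for some $t\in I$. For $r=\bar h$ this event has probability one.*

When $\Lambda>0$, the normalized histograms therefore have deterministic limits:

$$\frac{S^{\rm temp}_\pm(n)}{S^{\rm temp}_\pm(1)}\to\frac{m_n-m_{n-1}}{m_1},\qquad \frac{S^{\rm spat}_\pm(n)}{S^{\rm spat}_\pm(1)}\to n^{-1/2}. \tag{7}$$

The first limit behaves as $(M/3m_1)\,n^{-2/3}$ for large $n$. Equation (7) gives the normalization under discrete sampling, which was an obstacle in Ref. [2]. The numbers of sign changes in time and in space are also related. With steps $\Delta_t$ and $\Delta_x$,

$$\frac{\Delta_t^{2/3}S^{\rm temp}_\pm(1)}{\Delta_x^{1/2}S^{\rm spat}_\pm(1)}\to\sqrt\pi\,m_1. \tag{8}$$

Here $m_1=\mathbb E X(1)^+$ is an explicit integral of the Baik-Rains distribution.

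The proof uses the following known facts.

* The landscape [16] is continuous, independent on disjoint time intervals, and invariant under translations and KPZ scaling. It obeys $\mathcal L(y,s;x,t)=\max_z[\mathcal L(y,s;z,u)+\mathcal L(z,u;x,t)]$ for $s<u<t$. For $y<y'$, the difference $\mathcal L(y',s;x,t)-\mathcal L(y,s;x,t)$ is nondecreasing in $x$. On a bounded time interval, Corollary 10.7 of Ref. [16] gives a random $\Gamma$ with all moments finite such that
$$\Big|\mathcal L(y,s;x,t)+\frac{(x-y)^2}{t-s}\Big|\le\Gamma\,(1+|x|+|y|). \tag{9}$$
* For $h_0=B$, the profile $h(\cdot,t)-h(0,t)$ is again distributed as $B$ [15]. The increments of $h$ are stationary and mixing under shifts in space and in time [17]. The process $X$ is self-similar with index $1/3$.
* The variable $X(1)$ has the Baik-Rains law [18]. It has mean zero and all moments, and its Painlevé formula gives a smooth density with integrable derivatives. By Kolmogorov's criterion, $\max_{[0,1]}|X|$ has all moments.
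* For every $h_0$ and $t>0$, the increments of $h(\cdot,t)$ on a compact interval have a law that is absolutely continuous with respect to that of $B$ (Theorem 1.2 of Ref. [13]).

We first treat temporal returns in the stationary state. Below, $C$ denotes constants that may change from line to line. For a time interval $b$ of length $d$ with left endpoint $t_b$, let $\rho_b(y)$ be the occupation density at level zero of the path $y+X(t)-X(t_b)$, $t\in b$. Thus $\int\rho_b\,dy=d$.

**Lemma 1.** *For the stationary front:*

*(i) $\mathbb E\max X=-\mathbb E\min X$, whether the extrema are taken over $\{0,\dots,n\}$ or over $[0,n]$.*

*(ii) $\rho_b$ exists and is continuous. For $\varepsilon\le d^{1/3}$,*

$$\mathbb E\!\int\rho_b^2\,dy\le Cd^{5/3},\qquad \mathbb E\!\int\sup_{|e|\le\varepsilon}|\rho_b(y+e)-\rho_b(y)|\,dy\le Cd\,(\varepsilon d^{-1/3})^{1/4}. \tag{10}$$

*(iii) $\mathbb E\sup_{u\le d}|\bar h(u)-\bar h(0)|^2\le Cd^{4/3}$.*

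*Proof.* (i) In the stationary single-step model (TASEP), local minima flip upward. Reversing time makes local maxima flip downward, and changing the sign of the height then restores the original process. This model converges to the fixed point [15,19]. Hence $X(n)-X(n-\cdot)$ has the law of $X$ on $[0,n]$. Take maxima and use $\mathbb EX(n)=0$.

(ii) We use Berman's Fourier method [20]. If $\hat p$ is the characteristic function of $X(1)$, then

$$\mathbb E\Big|\int_0^1e^{i\xi X(t)}dt\Big|^2\le2\int_0^1|\hat p(\xi u^{1/3})|\,du\le C(1+|\xi|)^{-3}.$$

So $\rho_{[0,1]}$ has a square-integrable $H^{3/4}$ Sobolev norm, and therefore a square-integrable Hölder norm of order $1/4$. It vanishes for $|y|>\max_{[0,1]}|X|$. The Cauchy-Schwarz inequality and scaling give (10).

(iii) Let $D(x)=h(x,1)-h(x,0)$ and $c(x)=\mathbb E[D(0)D(x)]$. Let $Z$ be the almost surely unique maximizer in (2) at $(x,t)=(0,1)$. It has all moments by (9). For $x>0$, the variables $B(x)+D(x)-D(0)$ and $B(x)$ have equal variances, so

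$$c(x)=c(0)+\mathbb E\big[B(x)(D(x)-D(0))\big].$$

Gaussian integration by parts, as in Ref. [21], gives

$$\mathbb E[B(x)D(0)]=2\mathbb E\min(Z^+,x),\qquad \mathbb E[B(x)D(x)]=-2\mathbb E\min(Z^-,x).$$

Mixing forces $c(\infty)=0$. Hence $c(x)=2\mathbb E(|Z|-|x|)^+$ and $\int c=2\mathbb EZ^2$. By scaling, $\mathbb E|\bar h(u)-\bar h(0)|^2\le2\mathbb EZ^2\,u^{4/3}/|J|$. Dyadic chaining bounds the $L^2$ norm of the supremum by $C\sum_j[2^j(2^{-j}d)^{4/3}]^{1/2}\le Cd^{2/3}$. ∎

All the counts can be handled together. Call a measurable $F:C[0,n]\to[0,1]$ *admissible* if it has two properties:

* $F(\omega)=0$ whenever $\min|\omega|>1$.
* For each $\varepsilon\le1$ there is a measurable $F_\varepsilon$ such that $|F(\omega+e)-F(\omega)|\le F_\varepsilon(\omega)$ whenever $\sup|e|\le\varepsilon$, and $\int F_\varepsilon(y+\omega)\,dy\le C\varepsilon$ for all $\omega$.

Put $m(F)=\mathbb E\int F(y+X)\,dy$. We shall prove that

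$$\Sigma_\Delta F:=\Delta^{2/3}\sum_{k\Delta\in I}F\big(\Delta^{-1/3}\delta h(x,(k+\cdot)\Delta)\big)\;\to\;m(F)\,\Lambda^{\rm temp}(x). \tag{11}$$

For Brownian motion, laws of this type go back to Kallianpur and Robbins [22]. Here the height at one point is not a Markov process, and we use ergodic theory in place of renewal theory.

Let $\mu$ be the infinite measure on paths given by $y+X$, with $y$ distributed according to Lebesgue measure. It is invariant under the shift $\sigma\omega=\omega(1+\cdot)$.

**Lemma 2.** *If $g\in L^1(\mu)$ and $\int g\,d\mu=0$, then $\|\sum_{k<N}g\circ\sigma^k\|_{L^1(\mu)}=o(N)$.*

*Proof.* The increments of $X$ are ergodic with mean zero, so $\sigma$ is conservative by Atkinson's theorem [23]. For a conservative ergodic map, bounded fixed points of the transfer operator are constant [24]. By the Hahn-Banach theorem, coboundaries are then dense among integrable functions of mean zero, which gives the claim. It remains to prove ergodicity.

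Let $\mathcal Z_t$ be the set of points that are maximizers in (2) for at least one $x$, with $h_0=B$. This set is closed by continuity and (9). It decreases with $t$ by the composition law.

Suppose that $0$ is a maximizer for $(x,1)$, and take an integer $j\le x$. Monotonicity of the differences of $\mathcal L$ gives

$$B(z)+\mathcal L(z,0;j,1)-\mathcal L(0,0;j,1)\le0\quad\text{for all }z>0.$$

The function $\mathcal L(\cdot,0;j,1)$ has the law of a narrow wedge profile and is independent of $B$. The left side is thus locally absolutely continuous with respect to a Brownian motion of variance 4, and the event has probability zero. Hence $0\notin\mathcal Z_1$ almost surely. By scaling, for every $R$,

$$\mathbb P(\mathcal Z_t\cap[-R,R]\ne\emptyset)=\mathbb P(\mathcal Z_1\cap[-Rt^{-2/3},Rt^{-2/3}]\neq\emptyset)\to0.$$

So $\mathcal Z_t$ almost surely avoids $[-R,R]$ for all large $t$.

Now let $U$ be a bounded invariant function. Replacing it by $\limsup_kU\circ\sigma^k$, we may assume that it takes equal values on paths that eventually agree. Fix $y,z\in\mathbb R$ and write $\Psi(B,\mathcal L)=U(y+X)$.

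Let $\psi_R(x)=\min(|x|/R,1)$. The law of $B+z\psi_R$ is equivalent to that of $B$. For large $t$, neither profile has a maximizer in $[-R,R]$, so the two heights at the origin differ by exactly $z$. Therefore

$$\Psi(B+z\psi_R,\mathcal L)=U(y+z+X)\quad\text{almost surely}.$$

The Cameron-Martin norm of $\psi_R$ tends to zero as $R\to\infty$. Translations are continuous in probability in that norm, so the left side tends to $\Psi(B,\mathcal L)$. Thus $U(y+z+X)=U(y+X)$ almost surely. By Fubini's theorem, $U$ is an invariant function of the increments alone, and so it is constant. ∎

Lemma 2 averages over the level, whereas (11) concerns the single level zero. The next lemma shows that the randomness of the profile supplies the average.

Let $\mathbb Q$ be the measure under which $h_0=a+B$, with $a$ distributed according to Lebesgue measure and $\mathcal L$ independent. Under $\mathbb Q$ the profile has the same law at all times. Fix $K$ and let

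$$G=\{\Gamma\le K,\ |h_0(y)|\le K(1+|y|)\text{ for all }y\},$$

where $\Gamma$ refers to the time interval $[0,1]$. Then $\mathbb Q(G)\le2K$. For $x\in J$ we write $Y(t)=\delta h(x,t)$ and, from now on, $X(t)=h(x,t)-h(x,0)$.

**Lemma 3.** *If $T$ is small enough, depending on $K$ and $J$, then for all $x\in J$, $t\le T$ and measurable $\Psi\ge0$,*

$$\mathbb Q\big[\Psi(Y(t),X|_{[0,2T]});G\big]\le C\,\mathbb E\int\Psi(y,X|_{[0,2T]})\,dy. \tag{12}$$

*Proof.* Put $w=|J|/12$. Let $\varphi$ be the trapezoid that equals 1 on $[x-w,x+w]$ and vanishes outside $[x-2w,x+2w]$. Write $h_0=h^\perp+\zeta\varphi$, where

$$\zeta=\tfrac12\big[h_0(x-w)+h_0(x+w)-h_0(x-2w)-h_0(x+2w)\big].$$

The covariance of $\zeta$ with $h_0(y)-h_0(x-2w)$ is $w\varphi(y)$, and its variance is $w$. So $\mathbb Q$ is the product of the law of $(h^\perp,\mathcal L)$ and a Gaussian law for $\zeta$.

On $G$ we have $|\zeta|\le A$ for a constant $A$. Moreover $G$ is contained in

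$$G'=\{\Gamma\le K,\ |h^\perp(y)|\le(K+A)(1+|y|)\text{ for all }y\}.$$

On $G'$, consider the initial profiles $h^\perp+z\varphi$ with $|z|\le A$. Compare a maximizer $y$ for $(x',t)$, $x'\in J$, with the choice $y=x'$. By (9), $(y-x')^2\le Ct(1+|y-x'|)$. For small $T$, all maximizers therefore lie within $w$ of $x'$ when $t\le2T$.

It follows that $h(x,t)-z$ does not depend on $z$, and neither does $X$ on $[0,2T]$. The height $h(x',t)$ does not depend on $z$ if $|x'-x|>3w$. Every height is nondecreasing and 1-Lipschitz in $z$. So $r$ has slope in $[0,\frac12]$ as a function of $z$, and $Y(t)$ has slope in $[\frac12,1]$.

Integrating over $\zeta$ and changing variables bounds the left side of (12) by

$$C\,\mathbb Q\Big[\int\Psi(y,X)\,dy;\ G',\ |\zeta|\le A\Big].$$

On this event $|h_0(0)|\le K+2A$. Since $X$ is independent of $h_0(0)$ under $\mathbb Q$, (12) follows. ∎

We now prove (11) for the window $[0,T]$ in the norm $\|\cdot\|=\mathbb Q[\,|\cdot|\,;G]$. All bounds are uniform in $x\in J$ and in the offset of the sampling grid.

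Divide the window into blocks $b$ of length $d=2^{-j}T$. By Lemma 1(iii), or by smoothness if $r$ is deterministic,

$$\mathbb Q\Big(\sup_{u\le2d}|r(x,t_b+u)-r(x,t_b)|>\varepsilon;\ G\Big)\le Cd^{4/3}\varepsilon^{-2}. \tag{13}$$

Freezing the reference level within each block suggests the approximate local time

$$\Lambda_d=\sum_b\rho_b(Y(t_b)).$$

*Step 1: $\Lambda_d$ converges.* This is a sewing argument in the sense of Ref. [25]. Let $b'$ be the second half of $b$, and put $e_b=r(x,t_{b'})-r(x,t_b)$. Additivity of occupation densities gives

$$\Lambda_d-\Lambda_{d/2}=\sum_b\big[\rho_{b'}(Y(t_{b'})+e_b)-\rho_{b'}(Y(t_{b'}))\big].$$

On $|e_b|\le d^{2/5}$, a term has norm at most $Cd^{1+1/60}$, by (10) and (12). On the complement, its absolute value is at most $\rho_b(Y(t_b))+\rho_{b'}(Y(t_{b'}))$. There the Cauchy-Schwarz inequality, together with (10), (12) and (13), gives the bound $Cd^{5/6}d^{4/15}=Cd^{11/10}$.

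Summing over the $T/d$ blocks gives $\|\Lambda_d-\Lambda_{d/2}\|\le Cd^{1/60}$. This is summable over dyadic $d$, and we call the limit $\Lambda^{\rm temp}(x)$.

*Step 2: the reference level can be frozen.* Choose $d\in[\Delta^{9/10},2\Delta^{9/10})$. In each term of $\Sigma_\Delta F$ with $k\Delta\in b$, replace $Y$ by $Y(t_b)+X-X(t_b)$. Call the resulting block sum $\Sigma_b(Y(t_b))$. It depends only on $Y(t_b)$ and $X$.

By (13), the reference level moves by more than $\Delta^{2/5}$ on a set of measure at most $C\Delta^{2/5}$. Off this set, the value of $F$ changes by at most $F_\varepsilon$ evaluated on the frozen path, with $\varepsilon=\Delta^{1/15}$. By (12), this bound has norm at most $C\Delta^{1/3}\varepsilon=C\Delta^{2/5}$. There are $O(1/\Delta)$ terms, so

$$\Big\|\Sigma_\Delta F-\sum_b\Sigma_b(Y(t_b))\Big\|\le C\Delta^{2/3-1+2/5}=C\Delta^{1/15}.$$

*Step 3: each block averages.* Let $\rho(\omega)$ be the occupation density at zero of $\omega$ on $[0,1]$. Then $g=F-m(F)\rho$ has $\mu$-integral zero. Let $N$ be the number of grid points in $b$, so that $N\sim d/\Delta\to\infty$. Apply (12), and rescale time by $\Delta$ and height by $\Delta^{1/3}$. This gives

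$$\big\|\Sigma_b(Y(t_b))-m(F)\rho_b(Y(t_b))\big\|\le C\Delta\Big(\Big\|\sum_{k<N}g\circ\sigma^k\Big\|_{L^1(\mu)}+1\Big).$$

The last term accounts for the mismatch, of length at most $2\Delta$, between $b$ and its $N$ grid cells. By Lemma 2 the right side is $o(d)$. Summing over blocks and using Steps 1 and 2 proves (11) on $[0,T]$.

For the full window, let $G^*_K$ be the event that the bounds defining $G$ hold at all times up to $t_2+1$. By (9), these events exhaust almost all of the space as $K\to\infty$. Tile $I$ by finitely many windows of length $T$, and apply the result above from the start of each. We obtain (11) in $L^1(\mathbb Q;G_K^*)$, uniformly in $x\in J$.

The spatial case is simpler, because $\bar h(t)$ does not depend on $x$. Lemma 2 also holds with $B$ in place of $X$, since the Gaussian random walk is Harris recurrent. Put $m^B(F)=\mathbb E\int F(y+B)\,dy$. The scaling in Step 3 shows that, for a path $\omega=a+B$ and a compact interval $J'$,

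$$\Delta^{1/2}\sum_{k\Delta\in J'}F\big(\Delta^{-1/2}\omega((k+\cdot)\Delta)\big)\to m^B(F)\times(\text{local time of $\omega$ at zero in }J') \tag{14}$$

in $L^1(\mathbb Q)$.

Take $J'$ to be a quarter of $J$, and let $J''$ extend it to the right by $|J|/4$. On $G_K^*$, the law of $\delta h(\cdot,t)$ on $J''$ is bounded by $C$ times the law of $a+B$, uniformly in $t\in I$. There are two cases to check:

* If $r=\bar h$, then given the increments in $J''$, the value of $\delta h$ at the left end of $J''$ is Gaussian. Its variance is bounded below, because half of $J$ lies outside $J''$.
* If $r$ is smooth, the Cameron-Martin density is bounded in terms of $\sup_{J''}|h|$ after an integration by parts.

Adding the four quarters gives the spatial version of (11) in $L^1(\mathbb Q;G_K^*)$, uniformly in $t$. The factor $\Lambda^{\rm spat}(t)$ is the Brownian local time.

By Ray's theorem [26], Brownian local time is positive at every level strictly inside the range of the path. So for each $t$, almost everywhere, $\Lambda^{\rm spat}(t)>0$ if $\delta h(\cdot,t)$ takes both signs in $J$. By continuity, the set of such times is open in $I$. For $r=\bar h$ it contains almost every time, since $\delta h$ has zero average and is not constant. Fubini's theorem gives the positivity in part (c).

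We turn to the transient regime. It is enough to show that a transient profile is locally absolutely continuous with respect to the stationary one, with its height included.

**Lemma 4.** *For every $h_0$ and $s,R>0$, the law of $h(\cdot,s)$ on $[-R,R]$ is absolutely continuous with respect to that of $a+B$ under $\mathbb Q$.*

*Proof.* The statement for increments is Theorem 1.2 of Ref. [13]. We add the height by using the representation proved there.

By (9), replacing $h(\cdot,s/2)$ by $-\infty$ outside a large interval leaves $h(\cdot,s)$ unchanged on $[-R,R]$, with probability close to one. We condition on this profile, rescale and translate. We may then assume that the elapsed time is 1, that the initial profile is continuous on $[1,x_0]$ and $-\infty$ elsewhere, and that we observe on $[1,y_0]$.

Lemmas 3.8–3.10 of Ref. [13] give an almost surely finite random $k$ such that $h(\cdot,1)=H_k$ on $[1,y_0]$, where

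$$H_k(y)=\max_{j\le k}\big(g_j+\mathcal A[(0,j)\to(y,1)]\big).$$

Here $\mathcal A$ is the parabolic Airy line ensemble, and the bracket is the last-passage value across lines $j,\dots,1$ from $0$ to $y$. The $g_j$ are finite and are determined by $\mathcal A$ on $(-\infty,0]$.

Fix $k$ and condition on $\mathcal A$ on $(-\infty,0]$. By the Brownian Gibbs property [27], the increments of the top $k$ lines on $[0,y_0]$ are absolutely continuous with respect to $k$ independent Brownian motions. For such motions, let $\zeta$ be the average of their values at 1. It is Gaussian, and independent of the paths obtained by subtracting $\zeta\min(y,1)$ from each. Adding $z\min(y,1)$ to all lines adds exactly $z$ to $H_k$ on $[1,y_0]$.

Hence $H_k$ almost surely avoids any set of functions that meets every line $\{f+z:z\in\mathbb R\}$ in a Lebesgue-null set. Summing over $k$ shows the same for $h(\cdot,1)$. Every $\mathbb Q$-null set is covered by one such set together with a set whose increments are null for $B$. ∎

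Take $s=t_1/2$. Keep $h(\cdot,s)$ on $[-R,R]$, continue it outside by independent Brownian motions, and evolve the result with the same landscape. By Lemma 4, this modified front is absolutely continuous with respect to $\mathbb Q$. It therefore satisfies (11) and its spatial version in probability. The same holds for the pooled sums, because the $L^1$ bounds were uniform in $x$ and $t$. The positivity statement also carries over.

The original and modified profiles at time $s$ agree on $[-R,R]$. Both are bounded above by $K_R(1+|y|)$, where $K_R$ is tight as $R\to\infty$. By (9), their maximizers for points near $J\times I$ lie in $[-R,R]$ with probability tending to one. On that event the two fronts coincide near the window. All the conclusions therefore hold for the original front.

It remains to choose $F$. First take $F(\omega)=\frac12\int_0^1\mathbf 1_{|\omega(u)|\le1}\,du$, which is admissible with $m(F)=m^B(F)=1$. This identifies $\Lambda^{\rm temp}$ and $\Lambda^{\rm spat}$ with the limits in the Theorem. Their integrals agree, because each is the limit of $(2\varepsilon)^{-1}\iint_{J\times I}\mathbf 1_{|\delta h|\le\varepsilon}$.

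Next take

$$F_n=\mathbf 1\Big\{\min_{k\le n-1}\omega(k)>0\ge\min_{k\le n}\omega(k)\Big\},\qquad \tilde F_n=\mathbf 1\Big\{\min_{[0,n-1]}\omega>0\ge\min_{[0,n]}\omega\Big\}.$$

These are admissible, since a perturbation of size $\varepsilon$ changes them only if one of the two minima is within $\varepsilon$ of zero. Their integrals over the level are differences of two minima. By Lemma 1(i),

$$m(F_n)=m_n-m_{n-1},\qquad m(\tilde F_n)=M\big[n^{1/3}-(n-1)^{1/3}\big].$$

Replacing $\omega$ by $-\omega$ turns minima into maxima and gives the same two values. This is the origin of the up-down symmetry. Since $\Sigma_\Delta F_n=\Delta^{2/3}S^{\rm temp}_+(x;n)$, the second limit in (5) follows.

For the first limit, let $n\ge2$. A positive excursion in $I$ that is longer than $n\Delta$ produces exactly one nonzero term of $\Sigma_\Delta\tilde F_n$. Conversely, distinct nonzero terms come from distinct excursions longer than $(n-1)\Delta$, and at most two of these leave $I$. Hence

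$$N^{\rm temp}_+(x;n\Delta)\le\Delta^{-2/3}\,\Sigma_\Delta\tilde F_n\le N^{\rm temp}_+(x;(n-1)\Delta)+2.$$

Use $\Delta=\tau/n$ in the left inequality and $\Delta=\tau/(n-1)$ in the right one. Let $\tau\to0$ and then $n\to\infty$. Both $n^{2/3}m(\tilde F_n)$ and $(n-1)^{2/3}m(\tilde F_n)$ tend to $M/3$, which proves (5). The same inequalities can be integrated over $x$.

The spatial limits (6) follow in the same way, using $\mathbb E\max_{[0,1]}B=2/\sqrt\pi$ and Kac's identity [28], which gives $m^B(F_n)=\mathbb EB(n)^+/n=(\pi n)^{-1/2}$. This completes the proof of the Theorem. ∎

For the large-$n$ form of (7), note that $F_{n+1}\le F_n\circ\sigma$, so $m_n-m_{n-1}$ is nonincreasing. Scaling and continuity give $m_n\sim Mn^{1/3}$. Together these imply $m_n-m_{n-1}\sim(M/3)n^{-2/3}$.

The result carries over to microscopic models. Suppose that the rescaled heights converge in law to $h$, locally uniformly in $x$ and jointly at finitely many times. Under standard hypotheses on the initial data, this is known for TASEP [15,19] and for Eq. (1) [29]. At fixed $\Delta$ the pooled counts $S^{\rm temp}_\pm(n)$ then converge in law, because $\delta h(x,k\Delta)\ne0$ for almost every $x$. The temporal law in (7) thus holds when the scaling limit is taken first and $\Delta\to0$ afterward. Physically, the sampling step must be long compared with the microscopic crossover time and short compared with the age of the front.

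The Theorem accounts for the absence of up-down anisotropy in Ref. [2], and for the agreement of the transient and stationary spatial data. It predicts the same agreement for the temporal data. It also shows that the exponent $0.8$ of Ref. [11] can only be an effective one. With the ensemble average as the reference level, the limiting exponent at short return times is $2/3$ in every geometry.

The Theorem does not describe return times comparable to the age of the front, where the transient exponents of Refs. [8,10] appear. Nor does it describe scales below the crossover to KPZ behavior. We have treated a finite window of an infinite front, and we have not obtained a rate of convergence or a closed form for $M$.

In summary, the first-return laws $\tau^{-5/3}$ and $\ell^{-3/2}$ hold for short excursions of a single KPZ front, whatever its initial shape, and they are the same for both signs. The history of the front enters only through one local time. This factor cancels in the histograms (7) and in the ratio (8), so both can be compared directly with experiments.

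---

[1] A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys. **62**, 225 (2013).

[2] J. Merikoski, J. Maunuksela, M. Myllys, J. Timonen, and M. J. Alava, Phys. Rev. Lett. **90**, 024501 (2003).

[3] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[4] J. Krug *et al.*, Phys. Rev. E **56**, 2702 (1997).

[5] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[6] F. Aurzada, N. Guillotin-Plantard, and F. Pène, arXiv:1606.00236.

[7] C. Mönch, arXiv:1811.02417.

[8] H. Kallabis and J. Krug, Europhys. Lett. **45**, 20 (1999).

[9] T. Iwatsuka, Y. T. Fukai, and K. A. Takeuchi, Phys. Rev. Lett. **124**, 250602 (2020).

[10] K. A. Takeuchi and M. Sano, J. Stat. Phys. **147**, 853 (2012).

[11] K. A. Takeuchi and T. Akimoto, J. Stat. Phys. **164**, 1167 (2016).

[12] S. N. Majumdar and A. J. Bray, Phys. Rev. Lett. **86**, 3700 (2001).

[13] S. Sarkar and B. Virág, Ann. Probab. **49**, 1718 (2021); arXiv:2002.08496.

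[14] P. Tassopoulos and S. Sarkar, arXiv:2604.03358.

[15] K. Matetski, J. Quastel, and D. Remenik, Acta Math. **227**, 115 (2021).

[16] D. Dauvergne, J. Ortmann, and B. Virág, Acta Math. **229**, 201 (2022).

[17] O. Busani, T. Seppäläinen, and E. Sorensen, arXiv:2203.13242, Sec. 5.

[18] J. Baik and E. M. Rains, J. Stat. Phys. **100**, 523 (2000).

[19] D. Dauvergne and B. Virág, arXiv:2104.08210.

[20] See D. Geman and J. Horowitz, Ann. Probab. **8**, 1 (1980).

[21] L. P. R. Pimentel, arXiv:2007.07726.

[22] G. Kallianpur and H. Robbins, Proc. Natl. Acad. Sci. USA **39**, 525 (1953).

[23] G. Atkinson, J. London Math. Soc. (2) **13**, 486 (1976).

[24] U. Krengel, *Ergodic Theorems* (de Gruyter, 1985), Chaps. 2 and 3.

[25] M. Gubinelli, J. Funct. Anal. **216**, 86 (2004).

[26] P. Mörters and Y. Peres, *Brownian Motion* (Cambridge University Press, 2010), Chap. 6.

[27] I. Corwin and A. Hammond, Invent. Math. **195**, 441 (2014).

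[28] M. Kac, Duke Math. J. **21**, 501 (1954).

[29] X. Wu, arXiv:2301.00547.
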